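# The 3d quantum trace map is a local isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quantum trace map of an ideally triangulated 3-manifold with torus boundary becomes an isomorphism after completion at a solution of the gluing equations. The holonomy must be irreducible and non-central on each cusp, and one eigenvalue is adjoined at each parabolic cusp. The gluing variety may be singular, non-reduced or of excess dimension. It follows that the completed map does not depend on the triangulation. The uncompleted statement is false: for a geometric triangulation of the $4_1$ knot, the map is not surjective even over the field of rational functions in $q^{1/2}$ and a peripheral eigenvalue.

## 1. Introduction

### 1.1. The quantum trace map in dimensions two and three

The quantum trace map of Bonahon and Wong [BW] embeds the skein algebra of a punctured surface in a quantum torus built from an ideal triangulation. It can be understood through the localization of a skein algebra [Le2]. It loses no information, and different triangulations give equivalent answers.

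A version for 3-manifolds, with values in Dimofte's module of quantized gluing equations [Di], was predicted in [AGLR]. It was constructed by Garoufalidis–Yu [GY] and independently by Panitch–Park [PP]; see [CK] for a comparison. The main theorem of [GY] provides a map
$$\widehat{\mathrm{tr}}:\mathcal S(M)\longrightarrow\widehat{\mathcal G}(\mathcal T)$$
and identifies its specialization at $q=1$, modulo nilpotents, with the classical holonomy map. Two questions remain.

- (a) How much of the skein module does the map retain, and how much of the target does it reach?
- (b) How does it depend on the triangulation?

For (b), compatible maps in one direction across a Pachner move were constructed in [GY2, PP2]. The work closest to (a) is that of Brown–Jordan [BJ]. They obtain a similar quotient of a quantum torus by localizing a different object, a skein module with a parabolic defect.

Our aim is to answer both questions for the ordinary skein module, to all orders in $q-1$, and to show that the answer changes for generic $q$.

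### 1.2. Preliminaries

Let $M$ be a compact, connected, oriented 3-manifold whose boundary consists of $c\ge1$ tori, called cusps. Let $\mathcal T$ be an ideal triangulation with $n$ tetrahedra, and hence $n$ edges. We use the conventions of [GY]. The coefficient ring $R$ contains an invertible element $q^{1/2}$ and a square root $\mathbf i$ of $-1$, and $\mathcal S(M)$ is the Kauffman bracket skein module with variable $q$.

The quantum torus $\mathbb T$ has invertible generators $\hat z_j,\hat z_j',\hat z_j''$ for $1\le j\le n$. They commute for different $j$ and satisfy
$$\hat z_j\hat z_j'=q\hat z_j'\hat z_j,\qquad \hat z_j'\hat z_j''=q\hat z_j''\hat z_j',\qquad \hat z_j''\hat z_j=q\hat z_j\hat z_j'',\qquad \hat z_j\hat z_j'\hat z_j''=\mathbf i q^{3/2}.$$
For an edge $e$, let $\hat\varepsilon_e$ be $-q^{-2}$ times the Weyl-ordered product of the shapes around $e$. Put
$$P=\mathbb T\Big/\sum_j\mathbb T\,\big(\hat z_j^{-2}+(\hat z_j'')^2-1\big),\qquad \widehat{\mathcal G}(\mathcal T)=P\Big/\sum_e(\hat\varepsilon_e-1)P .$$
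When $q^{1/2}=1$ we drop the hats. These two modules are then the coordinate rings of a product of curves $\mathcal L$ and of the gluing scheme $G_{\mathcal T}\subset\mathcal L$.

We fix a spin structure on $M$. It identifies the skein module $\mathcal S_1(M)$ at $q=1$ with the universal $\mathrm{SL}_2$-character algebra of $\pi_1M$ [Ba, PS]. A framed knot goes to plus or minus its trace function. Let $X=\operatorname{Spec}\mathcal S_1(M)$.

A point $z$ of $G_{\mathcal T}$ has a holonomy $\rho_z:\pi_1M\to\mathrm{SL}_2$, with an invariant line at each cusp. Represent a slope $\mu$ by a simple closed curve that misses the ends of the edges. Its eigenvalue on the invariant line is a constant times a monomial in the shapes. We write $\hat m_\mu\in\mathbb T$ for the Weyl-ordered version. It commutes with every $\hat\varepsilon_e$, so it acts on $\widehat{\mathcal G}(\mathcal T)$.

We next define the completions. Let $\Lambda$ be a complete Noetherian local ring with maximal ideal $\mathfrak n$, whose residue field $k$ is algebraically closed of characteristic not $2$. Take $R=\Lambda$ and assume $q^{1/2}\equiv1\pmod{\mathfrak n}$. The main example is $\Lambda=\mathbb C[[\hbar]]$ with $q=e^{\hbar}$. One can also take a $p$-adic ring in which $q$ is a root of unity of order $p^r$, with $p$ odd.

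Let $\rho\in X(k)$. For a framed knot $K$, let $\tilde t_K\in\Lambda$ be a lift of its value at $\rho$. Let $F^l\subset\mathcal S(M)$ be spanned by the elements
$$\nu\cdot(K_1-\tilde t_{K_1})\cup\dots\cup(K_r-\tilde t_{K_r})\cup L,\qquad \nu\in\mathfrak n^j,\quad 2j+r\ge l. \tag{1}$$
Here $K_1\sqcup\dots\sqcup K_r\sqcup L$ is any framed link, and the union is expanded multilinearly. For skein algebras of surfaces, a filtration of this kind at the trivial character was studied by Tsuji [Ts].

For $z\in G_{\mathcal T}(k)$, let $\mathfrak m_z\subset\mathbb T$ be the kernel of evaluation at $z$. Define
$$\mathcal S(M)^\wedge_\rho=\varprojlim\mathcal S(M)/F^l,\qquad \widehat{\mathcal G}(\mathcal T)^\wedge_z=\varprojlim\widehat{\mathcal G}(\mathcal T)/(\text{image of }\mathfrak m_z^l).$$
The first module depends only on $M$ and $\rho$.

We call $z$, and also $\rho_z$, *good* if $\rho_z$ is irreducible and no peripheral subgroup maps into $\{\pm1\}$. A cusp is then *parabolic* if all its elements have trace $\pm2$.

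### 1.3. Our results

**Theorem 1.1.** *Let $z\in G_{\mathcal T}(k)$ be good, let $\rho=\rho_z$, and let $\Pi$ be the set of parabolic cusps. For $i\in\Pi$ choose a slope $\mu_i$ with $\rho(\mu_i)\ne\pm1$, and put $\hat m_I=\prod_{i\in I}\hat m_{\mu_i}$ for $I\subset\Pi$. Then the quantum trace map is continuous, and*
$$\bigoplus_{I\subset\Pi}\mathcal S(M)^\wedge_\rho\longrightarrow\widehat{\mathcal G}(\mathcal T)^\wedge_z,\qquad (x_I)\longmapsto\sum_I\hat m_I\,\widehat{\mathrm{tr}}(x_I),$$
*is an isomorphism. In particular, the completed quantum trace is split injective, and it is bijective when no cusp is parabolic.*

There is no hypothesis on the dimension or the singularities of $G_{\mathcal T}$. In excess dimension the completed modules may have torsion, so the theorem does not follow from its classical limit alone. We have to lift the syzygies among the edge equations to handle slides.

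The theorem applies, for a suitable $\mathcal T$, to every complex representation that has Zariski dense image and is non-central on the cusps. This follows from the existence theorem of Kalelkar–Schleimer–Segerman [KSS] and Lemma 3.2 below.

An immediate consequence answers question (b). No sequence of Pachner moves is needed.

**Corollary 1.2.** *Let $z\in G_{\mathcal T}(k)$ and $z'\in G_{\mathcal T'}(k)$ be good points with the same character. There is a unique continuous isomorphism $\widehat{\mathcal G}(\mathcal T)^\wedge_z\cong\widehat{\mathcal G}(\mathcal T')^\wedge_{z'}$ that sends $\hat m_I\widehat{\mathrm{tr}}_{\mathcal T}(x)$ to $\hat m_I\widehat{\mathrm{tr}}_{\mathcal T'}(x)$ for all $I$ and $x$.*

We say that $\mathcal T$ *sees* a component of $X$ if a component of $G_{\mathcal T}$ dominates it. The next corollary determines the kernel of the quantum trace up to $O(\hbar^\infty)$.

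**Corollary 1.3.** *Let $\Lambda=\mathbb C[[\hbar]]$. Suppose that $G_{\mathcal T}$ has dimension $c$, and choose a good point $z_a$ on each of its irreducible components, assuming that such points exist. For $x\in\mathcal S(M)$,*
$$\widehat{\mathrm{tr}}(x)\in\bigcap_l\hbar^l\,\widehat{\mathcal G}(\mathcal T)\iff x\text{ vanishes in }\mathcal S(M)^\wedge_{\rho_{z_a}}\text{ for every }a.$$
*Among such triangulations, this kernel depends only on the set of components of $X$ that $\mathcal T$ sees.*

For hyperbolic manifolds we obtain a version of the quantum trace that involves no triangulation. Recall that a triangulation is *essential* if none of its edges is homotopic into the boundary.

**Corollary 1.4.** *Let $M$ be cusped hyperbolic, let $\rho_0$ be a lift of its geometric representation, and let $\Lambda=\mathbb C[[\hbar]]$. Choose a slope $\mu_i$ on each cusp, and let $t_i$ act on $\mathcal S(M)$ as $\mu_i$ minus its value at $\rho_0$. Then $\mathcal S(M)^\wedge_{\rho_0}$ is free over $\mathbb C[[\hbar,t_1,\dots,t_c]]$ with basis the empty link. The resulting topological invariant*
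$$\mathcal S(M)\longrightarrow\mathbb C[[\hbar,t_1,\dots,t_c]]$$
*factors through the quantum trace map of every essential triangulation.*

The freeness is what the theory of deformation quantization modules predicts; compare [GS]. The point of the corollary is the factorization. A related invariance theorem, for the perturbative series without link insertions, is due to Garoufalidis–Storzer–Wheeler [GSW].

Theorem 1.1 also bounds the kernel of the uncompleted map. Write $t_\mu$ for the trace function of a slope $\mu$.

**Corollary 1.5.** *Let $c=1$ and $R=\mathbb C[q^{\pm1/2}]$. Consider finitely many isolated points of one fiber of $t_\mu:X\to\mathbb C$, each of which is the character of a good point of $G_{\mathcal T}$. Let $d$ be the sum of their multiplicities in the fiber. Then $\widehat{\mathrm{tr}}$ is injective on a free $R[\mu]$-submodule of $\mathcal S(M)$ of rank $d$.*

For example, the skein module of a two-bridge knot is free of finite rank over $R[\mu]$, where $\mu$ is the meridian [Le1]. A generic fiber of $t_\mu$ has exactly one reducible point, of multiplicity one. If all the other points come from $G_{\mathcal T}$, the quantum trace is therefore injective on a submodule of corank one.

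One would like to replace the completion in Theorem 1.1 by a localization of the coefficients. Our last result shows that this is impossible. Let $\mathcal T_2$ be the standard triangulation of the $4_1$ knot complement, and let $\mathcal T_3$ be the geometric triangulation obtained from it by the 2–3 move of Section 6. The quantum trace of $\mathcal T_3$ factors through the Pachner map $\phi_{3,2}:\widehat{\mathcal G}(\mathcal T_2)\to\widehat{\mathcal G}(\mathcal T_3)$ of [GY2].

**Theorem 1.6.** *Let $R=\mathbb C[q^{\pm1/2}]$. Let $V\subset\widehat{\mathcal G}(\mathcal T_3)$ be generated by the image of $\phi_{3,2}$ under the action of the peripheral monomials. For every slope $\mu$, with at most one exception, the class of the squared shape $(\hat z_1'')^{-2}$ in $\widehat{\mathcal G}(\mathcal T_3)/V$ is not $R[\hat m_\mu^{\pm1}]$-torsion. Thus neither the quantum trace nor the Pachner map becomes surjective over $\mathbb C(q^{1/2},\hat m_\mu)$.*

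### 1.4. Further directions

The hypothesis on the cusps cannot be dropped. If $\rho_z$ is irreducible and central on a cusp, the line at that cusp can be moved freely. Then $G_{\mathcal T}\to X$ has a fiber of positive dimension through $z$, and the conclusion fails already modulo $\mathfrak n$.

We do not treat reducible points, nor roots of unity that are not congruent to $1$ in the residue field. We also do not determine the exact kernel of the uncompleted map, for which Corollaries 1.3 and 1.5 give only upper bounds.

## 2. Triangulations

### 2.1. The dual handlebody

Let $H$ be a regular neighborhood of the dual 1-skeleton of $\mathcal T$, and let $\Sigma=\partial H$. We may regard $H$ as the union of the doubly truncated tetrahedra, glued along their faces. The manifold $M$ is obtained from $H$ by attaching a 2-handle along a curve $B_e\subset\Sigma$ for each edge $e$. Let $b_e\in\pi_1H$ represent $B_e$.

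Removing annular neighborhoods of the curves $B_e$ from $\Sigma$ leaves surfaces $\Sigma_1,\dots,\Sigma_c$. The surface $\Sigma_i$ is the $i$-th boundary torus with one disk removed for each end of an edge.

### 2.2. Edge monomials

The exponents of the monomials of $\mathbb T$ form a lattice of rank $2n$, and the $q$-commutation is governed by the Neumann–Zagier form on it. Let $v_e$ be the exponent of $\hat\varepsilon_e$. The exponent of $\hat m_\mu$ is, up to sign, the usual peripheral vector of $\mu$. We use the following facts over $\mathbb Q$, from [NZ] and [Ne, Theorem 4.1].

- The $v_e$ span an isotropic subspace of dimension $n-c$.
- Its orthogonal complement is spanned by the $v_e$ and the peripheral vectors.
- All relations among the $v_e$ are combinations of the cusp relations $\sum_e n_{i,e}v_e=0$, where $n_{i,e}$ is the number of ends of $e$ at the $i$-th cusp.

In particular, the $\hat\varepsilon_e$ commute with one another and with the $\hat m_\mu$.

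**Lemma 2.1.** *If $\prod_e\varepsilon_e^{a_e}$ is constant on $\mathcal L$ near some point, then $\prod_e\hat\varepsilon_e^{\,a_e}=1$ in $\mathbb T$. Hence the $\hat\varepsilon_e$ generate a free abelian group of rank $n-c$.*

*Proof.* The functions $z_j^2$ and $(z_j'')^2=1-z_j^{-2}$ are multiplicatively independent modulo constants, so $\sum a_ev_e=0$. The Weyl-ordered product of $\hat z_j,\hat z_j',\hat z_j''$ equals $\mathbf iq$. Therefore
$$\prod_e\hat\varepsilon_e^{\,a_e}=(\mathbf iq)^{\frac13\sum a_e\deg e}\,(-q^2)^{-\sum a_e}.$$
The vertices of a triangulated torus have average degree six. So $\sum a_e(\deg e-6)=0$ holds for each cusp relation, and hence for every relation. The right side is therefore $1$. It follows that the group generated by the $\hat\varepsilon_e$ is isomorphic to the lattice spanned by the $v_e$. ∎

## 3. Classical case

In this section we work over $k$. We describe the germ of $\mathcal L$ inside the space of representations of $\pi_1H$.

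### 3.1. Representations

The cell decomposition of [GY, §3.2] has long, medium and short edges, denoted $\alpha,\beta,\gamma$. In [GY, Proposition 3.3] they are given the matrices
$$\alpha\mapsto\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \beta\mapsto\begin{pmatrix}\mathbf i&0\\1&-\mathbf i\end{pmatrix},\qquad \gamma\mapsto\begin{pmatrix}z_\gamma^{-1}&0\\0&z_\gamma\end{pmatrix}. \tag{2}$$
The edge equations are needed only for the 2-cells bounded by the curves $B_e$. With our spin structure, (2) therefore defines a representation
$$\rho_{\mathcal L}:\pi_1H\to\mathrm{SL}_2(k[\mathcal L]).$$
We record three properties of it.

- The matrix $\rho_{\mathcal L}(b_e)$ has eigenvalues $\varepsilon_e^{\pm1}$.
- The edges of $\Sigma_i$ are of types $\beta$ and $\gamma$, whose matrices fix $[0:1]$. So $\pi_1\Sigma_i$ fixes a line $\xi_i$, and acts on it by constants times monomials.
- By equivariance, these lines label the vertices of the tetrahedra in the universal cover of $H$. In the frame at a 0-cell, the four labels of a tetrahedron are $[0:1]$, $[1:0]$, $[\mathbf i:1]$ and $[\mathbf iz_\gamma^{\pm2}:1]$. Suitably ordered, they have cross-ratio $z_\gamma^2$.

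### 3.2. Deformations

Fix a good point $z$ and put $\rho=\rho_z$. Let $\mathcal O_{\mathcal L}$ be the completed local ring of $\mathcal L$ at $z$. It is a power series ring in the deviations of $z_1,\dots,z_n$ from their values at $z$.

Let $\mathcal O_H$ be the completion of $\mathcal S_1(H)$ at $\rho$. The group $\pi_1H$ surjects onto $\pi_1M$, so $\rho$ is irreducible on it. At an irreducible character, the completed character algebra is the universal deformation ring [Sa, MTTU]. Thus there is a representation $\boldsymbol\rho:\pi_1H\to\mathrm{SL}_2(\mathcal O_H)$ such that local homomorphisms from $\mathcal O_H$ to a local Artinian $k$-algebra $B$ classify the deformations of $\rho$ over $B$, up to conjugation. By Burnside's theorem and Nakayama's lemma, the matrices $\boldsymbol\rho(g)$ span $M_2(\mathcal O_H)$.

On every cusp choose a simple closed curve $\mu_i\subset\Sigma_i$ with $\rho(\mu_i)\ne\pm1$. On the parabolic cusps we use the curves of Theorem 1.1. Adjoin to $\mathcal O_H$ a root $m_i$ of $m^2-t_{\mu_i}m+1$ for each $i\in\Pi$. This gives a complete local ring
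$$\mathcal O=\bigoplus_{I\subset\Pi}m_I\,\mathcal O_H,\qquad m_I=\prod_{i\in I}m_i.$$
For $i\notin\Pi$, Hensel's lemma provides a unique root $m_i\in\mathcal O_H$ that reduces to the eigenvalue of $\rho(\mu_i)$ on $\xi_i$.

The matrix $\boldsymbol\rho(\mu_i)-m_i$ has determinant zero and a unit entry. Its kernel is therefore a line $\boldsymbol\xi_i$, and this remains true after any base change. So $\mathcal O$ classifies deformations of $\rho$ together with a $\mu_i$-invariant deformation of each line $\xi_i$. The pair $(\rho_{\mathcal L},\xi)$ defines a homomorphism
$$\varphi:\mathcal O\to\mathcal O_{\mathcal L},\qquad \varphi(m_i)=m_{\mu_i}.$$

Fix a cusp $i$ and omit it from the notation. Choose generators of $\pi_1\Sigma_i$ with
$$\lambda\mu\lambda^{-1}=d_1\cdots d_r\,\mu, \tag{3}$$
where $d_s$ goes around the end of an edge $e_s$. In $\pi_1H$, the loop $d_s$ is conjugate to $b_{e_s}^{\pm1}$. Take a basis of $\mathcal O^2$ whose first vector spans $\boldsymbol\xi$. Let $\delta_s$ and $\kappa_s$ be the upper left and lower left entries of $\boldsymbol\rho(d_s)$.

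Let $\mathfrak a_e\subset\mathcal O$ be the ideal generated by the entries of $\boldsymbol\rho(b_e)-1$. It is unchanged if $b_e$ is conjugated or inverted. Hence
$$\kappa_s,\ \delta_s-1\in\mathfrak a_{e_s},\qquad \varphi(\kappa_s)=0,\qquad \varphi(\delta_s)=\varepsilon_{e_s}^{\eta_s}\quad\text{with }\eta_s=\pm1. \tag{4}$$

**Proposition 3.1.** *The map $\varphi$ is surjective. Its kernel is generated by the elements $\kappa_s$ and $\delta_1\cdots\delta_r-1$, taken over all cusps.*

*Proof.* Let $\mathfrak k$ be the ideal that these elements generate. We first show that $\mathfrak k$ is the ideal of the condition that each $\pi_1\Sigma_i$ preserves $\boldsymbol\xi_i$.

If the condition holds, then $\kappa_s=0$, and (3) gives $\delta_1\cdots\delta_r=1$. Conversely, modulo $\mathfrak k$, each $d_s$ preserves $\boldsymbol\xi$, and by (3) the element $\lambda\mu\lambda^{-1}$ acts on $\boldsymbol\xi$ as $m$. Thus $\boldsymbol\rho(\lambda)^{-1}\boldsymbol\xi$ lies in the kernel of $\boldsymbol\rho(\mu)-m$, which is $\boldsymbol\xi$. So $\lambda$ preserves the line too.

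Now let $B$ be a local Artinian $k$-algebra. A $B$-point of $\mathcal O/\mathfrak k$ is a deformation of $\rho$ with an equivariant labeling, by points of $\mathbb P^1(B)$, of the vertices in the universal cover of $H$. The four labels of each tetrahedron are distinct modulo the maximal ideal, so they have a cross-ratio. Square roots of units lift uniquely, since $2$ is invertible. The cross-ratios therefore determine a unique $B$-point of $\mathcal O_{\mathcal L}$.

The universal cover of $H$ is a tree of tetrahedra, and $\mathrm{PGL}_2(B)$ acts simply transitively on triples of residually distinct points. Hence the cross-ratios determine the labeling and the projective representation up to conjugation. A projective deformation has only one lift to $\mathrm{SL}_2(B)$ that reduces to $\rho$. So $\mathcal O/\mathfrak k\to\mathcal O_{\mathcal L}$ induces a bijection on $B$-points for every $B$, and it is an isomorphism. ∎

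### 3.3. Square roots

The next lemma shows that the sign conventions in $G_{\mathcal T}$ exclude no representation.

**Lemma 3.2.** *Let $\rho:\pi_1M\to\mathrm{SL}_2(k)$. If its projectivization is the holonomy of a solution of Thurston's gluing equations for $\mathcal T$, then $\rho$ is conjugate to $\rho_z$ for some $z\in G_{\mathcal T}(k)$.*

*Proof.* Represent $\rho$ by matrices on the edges $\alpha,\beta,\gamma$ that agree with (2) up to sign. They satisfy the same 2-cell relations as in [GY, Proposition 3.3]. The $\alpha$ and $\beta$ edges belonging to one face form the 1-skeleton of a sphere in the cell decomposition. So, after changing signs at the 0-cells, we may assume that they carry exactly the matrices (2).

Each of the six edges of a tetrahedron now carries a square root of its shape. These roots satisfy the edge equations, and their product at each vertex is $\mathbf i$. The vertex equations force the roots on opposite edges of the $j$-th tetrahedron to differ by a common sign $w_j$; compare [GY, Remark 3.4]. The product of its six roots is then $-w_j$. Multiplying all $n$ edge equations gives $\prod_j(-w_j)=(-1)^n$, so $\prod_jw_j=1$.

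Changing the sign at all 0-cells of one face changes $w_j$ for the two adjacent tetrahedra. The dual graph is connected, so we can make every $w_j$ equal to $1$. ∎

## 4. Skein modules and their completions

From now on $R=\Lambda$, and a bar denotes reduction modulo $\mathfrak n$. We fix $z\in G_{\mathcal T}(k)$ and put $\rho=\rho_z$.

### 4.1. Compact modules

We call a $\Lambda$-module *compact* if it is an inverse limit of modules of finite length, and we consider only continuous maps. We call it *free* if it is a product of copies of $\Lambda$. The following facts are standard [Br]. Inverse limits of compact modules are exact, and images are closed. Nakayama's lemma holds for closed submodules. Free modules are projective, and their direct summands are free.

**Lemma 4.1.** *Let $\theta:Y\to Y'$ be a map of compact modules, with $Y'$ free.*

1. *If $\bar\theta$ is surjective, then $\theta$ is split surjective, and $\ker\theta/\mathfrak n\ker\theta=\ker\bar\theta$.*
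2. *If $\bar\theta$ is bijective, so is $\theta$.*
3. *If $\bar\theta$ is injective and $Y$ is free, then $\theta$ has free cokernel.*

*Proof.* Part 1 follows from Nakayama's lemma and projectivity, and it implies part 2. For part 3, lift a continuous retraction of $\bar\theta$ to a map $\theta':Y'\to Y$. By part 2, $\theta'\theta$ is invertible. ∎

### 4.2. The quantum trace on the handlebody

We need three facts from the construction in [GY]. They concern a map $\tau:\mathcal S(H)\to P$ that induces $\widehat{\mathrm{tr}}$. Let $\Sigma'$ be $\Sigma$ with three punctures on the circle of each face.

**(Q1)** Let $\mathcal A$ be the tensor product of the stated skein algebras of the lanterns, with the modified product of [GY, §4.3]. It is commutative modulo $q^{1/2}-1$. Splitting defines an algebra map $\Theta:\mathcal S(\Sigma')\to\mathcal A$, since the correction factors from the two sides of a face cancel. The corner-reduced skein modules give a cyclic left module $\mathcal M=\mathcal A\cdot\emptyset$.

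The standard arcs generate a subalgebra $\mathcal A^0$ with $\mathcal M=\mathcal A^0\cdot\emptyset$. There is an algebra map $\mathcal A^0\to\mathbb T$, and an $\mathcal A^0$-linear map $\pi:\mathcal M\to P$ with $\pi(\emptyset)=1$, such that
$$\tau(x)=\pi(\Theta(x)\cdot\emptyset)\qquad\text{for }x\in\mathcal S(\Sigma').$$
See [GY, Theorem 4.16, Lemma 4.22, Theorem 4.26 and §5.2].

**(Q2)** The kernel of $\mathcal S(H)\to\mathcal S(M)$ is spanned by handle slides along the curves $B_e$. The map $\tau$ sends the handle slides along $B_e$ into $(\hat\varepsilon_e-1)P$. Indeed, in the notation of the proof of [GY, Theorem 5.3], the two sides of a slide have images that differ by
$$(d\cup c+q^2)\cdot(d^{-1}\cup a_-+q^{-2}c^{-1}\cup a_+),$$
and $d\cup c=-q^2\hat\varepsilon_e$.

**(Q3)** For $q^{1/2}=1$, the map $\tau$ is the ring homomorphism that evaluates trace functions on $\rho_{\mathcal L}$. This is the state sum in the proof of [GY, Theorem 5.4]. That computation does not use the edge equations and is valid over $\mathbb Z[\mathbf i]$.

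### 4.3. Continuity

Formula (1) also defines filtrations on $\mathcal S(H)$ and $\mathcal S(\Sigma')$. Every link in $M$ or $H$ can be isotoped into $\Sigma'\times I$, so the surjections
$$\mathcal S(\Sigma')\to\mathcal S(H)\to\mathcal S(M)$$
map $F^l$ onto $F^l$.

In the algebra $\mathcal S(\Sigma')$, the ideal $F^1$ is the kernel of evaluation at $\rho$, and $(F^1)^l\subset F^l$. The algebra $\mathcal S_1(\Sigma')$ and the ideal $\mathfrak n$ are finitely generated, so $F^1/(F^1)^2$ is finite-dimensional. Hence all the quotients by $F^l$ have finite length, and the completions are compact. Modulo $\mathfrak n$, the filtration consists of the powers of the maximal ideal of $\rho$. In particular,
$$\mathcal S(H)^\wedge_\rho/\mathfrak n\,\mathcal S(H)^\wedge_\rho=\mathcal O_H .$$

**Lemma 4.2.** *We have $\tau(F^{2l})\subset\mathfrak m_z^lP$.*

*Proof.* Let $\mathfrak m_0\subset\mathcal A^0$ be the preimage of $\mathfrak m_z$, and put
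$$\mathcal M^l=\sum_{2j+r\ge l}\mathfrak n^j\mathfrak m_0^r\mathcal M .$$
Say that $a\in\mathcal A$ *vanishes* if $\pi(a\cdot\emptyset)$ vanishes at $z$. We claim that $a\,\mathfrak m_0^r\mathcal M\subset\mathcal M^r$ for every $a$, and that $a\,\mathfrak m_0^r\mathcal M\subset\mathcal M^{r+1}$ if $a$ vanishes.

Let $r=0$. The first assertion is trivial. If $a$ vanishes, then $a\cdot\emptyset\in\mathfrak m_0\cdot\emptyset$. For $x\in\mathcal A^0$ we get
$$ax\cdot\emptyset=xa\cdot\emptyset+[a,x]\cdot\emptyset\in\mathcal M^1,$$
because $[a,x]\in\mathfrak n\mathcal A$. For the inductive step take $x\in\mathfrak m_0$ and $y\in\mathfrak m_0^{r-1}\mathcal M$, and write $axy=x(ay)+[a,x]y$. The induction hypothesis handles the first term, and it puts the second in $\mathfrak n\mathcal M^{r-1}\subset\mathcal M^{r+1}$. This proves the claim.

Now let $y\in\mathcal S(\Sigma')$ be an element (1) with $\nu=1$ and $r$ factors. We show by induction on $r$ that $\Theta(y)\cdot\emptyset\in\mathcal M^r$.

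If $K_1,\dots,K_r,L$ are stacked in this order, then $y$ is a product. By (Q3), each $\Theta(K_a-\tilde t_{K_a})$ vanishes, so the claim gives the result. In general, we reach a stacked position by crossing changes between different members of the list $K_1,\dots,K_r,L$. Each of these changes $y$ by $q-q^{-1}$ times a difference of two elements (1) with at least $r-2$ factors. By induction, the image of this change lies in $\mathfrak n\mathcal M^{r-2}\subset\mathcal M^r$.

Thus $\Theta(F^{2l})\cdot\emptyset\subset\mathcal M^{2l}$. Finally $\pi(\mathcal M^{2l})\subset\mathfrak m_z^lP$, since $\mathfrak n\subset\mathfrak m_z$. ∎

### 4.4. The completed Lagrangian module

Put $P^\wedge=\varprojlim P/\mathfrak m_z^lP$. By exactness of inverse limits,
$$P^\wedge/\mathfrak nP^\wedge=\mathcal O_{\mathcal L},\qquad \widehat{\mathcal G}(\mathcal T)^\wedge_z=P^\wedge\Big/\sum_e(\hat\varepsilon_e-1)P^\wedge .$$

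**Lemma 4.3.** *The module $P^\wedge$ is free.*

*Proof.* Let $a_j\in\Lambda$ lift the coordinate $z_j$ of our point, and put $\mathcal P=\Lambda[[u_1,\dots,u_n]]$. Let $\sigma_j$ be the automorphism of $\mathcal P$ that multiplies $a_j+u_j$ by $q$ and fixes the other variables. It is the identity modulo $\mathfrak n$.

There is a series $g_j\in\Lambda[[u_j]]$, whose value at the closed point is the coordinate $z_j''$, such that
$$g_j\,\sigma_j(g_j)=1-(a_j+u_j)^{-2}.$$
Modulo $\mathfrak n$ this is the extraction of a square root. If $g_j$ solves the equation with an error $h\in\mathfrak n^r\mathcal P$, then $g_j-h/(2g_j)$ solves it modulo $\mathfrak n^{r+1}$.

Let $\hat z_j$ act on $\mathcal P$ as $a_j+u_j$, and $\hat z_j''$ as $g_j\sigma_j$. This is a $\mathbb T$-module in which $1$ satisfies the Lagrangian equations. So we obtain a map $P\to\mathcal P$.

Give the $u_j$ weight $1$ and $\mathfrak n$ weight $2$. Then $\sigma_j-1$ raises weights, and hence so does $\mathfrak m_z$. The map therefore extends to $P^\wedge\to\mathcal P$. It is bijective modulo $\mathfrak n$, so it is bijective by Lemma 4.1. ∎

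## 5. The local isomorphism

### 5.1. Proof of Theorem 1.1

Continuity follows from Lemma 4.2. Define
$$\mathcal N=\bigoplus_{I\subset\Pi}\mathcal S(H)^\wedge_\rho,\qquad \Phi:\mathcal N\to P^\wedge,\qquad \Phi((x_I))=\sum_I\hat m_I\,\tau(x_I).$$
Identify $\bar{\mathcal N}$ with $\mathcal O$ by $(f_I)\mapsto\sum m_If_I$. By (Q3), $\bar\Phi$ is then the map $\varphi$. Proposition 3.1 and Nakayama's lemma show that $\Phi$ is surjective. Hence so is the map in the theorem.

Let $W_e\subset\mathcal N$ be the closed span of the handle slides along $B_e$ in all the summands, and let $W=\sum_eW_e$. The source of the map in the theorem is $\mathcal N/W$. Since $\hat m_I$ commutes with $\hat\varepsilon_e$, (Q2) gives
$$\Phi(W_e)\subset(\hat\varepsilon_e-1)P^\wedge. \tag{5}$$

Let $\mathcal E$ be the set of edges with $\hat\varepsilon_e\ne1$. By Lemma 2.1, $\varepsilon_e-1$ is a nonzero element of the domain $\mathcal O_{\mathcal L}$ for each $e\in\mathcal E$. Define
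$$\partial:(P^\wedge)^{\mathcal E}\to P^\wedge,\qquad \partial\mathbf p=\sum_{e\in\mathcal E}(\hat\varepsilon_e-1)p_e,$$
and consider the compact modules
$$D=\{(x,\mathbf p)\in\mathcal N\times(P^\wedge)^{\mathcal E}:\Phi(x)=\partial\mathbf p\},\qquad D'=\{(x,\mathbf p)\in D:x\in W\}.$$
Injectivity is the statement that $D'=D$.

The module $D$ is the kernel of a surjection onto the free module $P^\wedge$. By Lemma 4.1,
$$\bar D=\{(f,\mathbf p)\in\mathcal O\times\mathcal O_{\mathcal L}^{\,\mathcal E}:\varphi(f)=\bar\partial\mathbf p\}.$$
Let $Y\subset\bar D$ be the image of $D'$. By Nakayama's lemma, it suffices to prove $Y=\bar D$. We do this in three steps.

*Step 1: handle slides.* Modulo $\mathfrak n$, sliding a knot in the class $g\in\pi_1H$ over $B_e$ gives the element
$$\pm\operatorname{tr}\big(\boldsymbol\rho(g)(\boldsymbol\rho(b_e)-1)\big).$$
The two terms carry the same spin sign, because the two framed knots are isotopic in $M$. We may add any link to the knot, and we may use any summand of $\mathcal N$. The image of $W_e$ in $\mathcal O$ is closed, and the matrices $\boldsymbol\rho(g)$ span $M_2(\mathcal O_H)$. So this image contains the ideal $\mathfrak a_e$.

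Let $y\in\mathfrak a_e$, and lift it to $w\in W_e$. By (5), $\Phi(w)=(\hat\varepsilon_e-1)p$ for some $p\in P^\wedge$. Therefore
$$(y,\theta_e(y))\in Y, \tag{6}$$
where $\theta_e(y)$ has $e$-th component $\varphi(y)/(\varepsilon_e-1)$ and all other components zero. For $e\notin\mathcal E$ we have $\Phi(w)=0$, and (6) holds with $\theta_e(y)=0$.

*Step 2: $Y$ projects onto $\mathcal O_{\mathcal L}^{\,\mathcal E}$.* Let $e\in\mathcal E$, let $s$ be one of its ends, and let $f\in\mathcal O$. Apply (6) to $y=f(\delta_s-1)$. By (4), the $e$-th component of $\theta_e(y)$ is $\varphi(f)$ or $-\varepsilon_e^{-1}\varphi(f)$. Since $\varphi$ is surjective, every vector occurs.

*Step 3: $Y$ contains $\ker\varphi\times\{0\}$.* We use the generators of Proposition 3.1. Let $f\in\mathcal O$. By (4) and (6), $(f\kappa_s,0)\in Y$.

It remains to treat $f(\delta_1\cdots\delta_r-1)$ for a fixed cusp. Write it as $\sum_sy_s$, where
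$$y_s=f\,\delta_1\cdots\delta_{s-1}(\delta_s-1)\in\mathfrak a_{e_s}.$$
Adding the elements (6) gives
$$\Big(f(\delta_1\cdots\delta_r-1),\ \sum_s\theta_{e_s}(y_s)\Big)\in Y. \tag{7}$$
The second entry is a syzygy of the classical edge equations, and we now lift it to an exact one.

Put $\hat\delta_s=\hat\varepsilon_{e_s}^{\,\eta_s}$. We have $\varphi(\delta_1\cdots\delta_r)=1$, so Lemma 2.1 gives $\hat\delta_1\cdots\hat\delta_r=1$. Choose a lift $p\in P^\wedge$ of $\varphi(f)$, and define $\mathbf p$ by
$$p_e=\sum_{s:\,e_s=e}\frac{\hat\delta_s-1}{\hat\varepsilon_e-1}\,\hat\delta_1\cdots\hat\delta_{s-1}\,p\qquad(e\in\mathcal E),$$
where the fraction means $1$ or $-\hat\varepsilon_e^{-1}$. The sum $\partial\mathbf p$ telescopes to $(\hat\delta_1\cdots\hat\delta_r-1)p=0$. Thus $(0,\mathbf p)\in D'$. The reduction of $\mathbf p$ is the second entry of (7). Subtracting, we find that $(f(\delta_1\cdots\delta_r-1),0)\in Y$.

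Given an element of $\bar D$, Step 2 lets us subtract an element of $Y$ with the same second entry. The difference lies in $\ker\varphi\times\{0\}$, and so in $Y$ by Step 3. Hence $Y=\bar D$. ∎

### 5.2. Proofs of the corollaries

Corollary 1.2 follows by applying Theorem 1.1 to both triangulations. For the others we need one more observation. By Lemma 2.1, $G_{\mathcal T}$ is cut out of $\mathcal L$ by $n-c$ equations, so it has dimension at least $c$ at every point.

**Proposition 5.1.** *If $G_{\mathcal T}$ has dimension $c$ at $z$, then $\widehat{\mathcal G}(\mathcal T)^\wedge_z$ is free. If moreover $z$ is good, then $\mathcal S(M)^\wedge_{\rho_z}$ is free.*

*Proof.* Choose a basis $\hat\varepsilon'_1,\dots,\hat\varepsilon'_{n-c}$ of the group generated by the edge monomials. The commuting elements $\hat\varepsilon_a'-1$ generate the right ideal of edge equations. By the assumption on the dimension, their reductions form a regular sequence in $\mathcal O_{\mathcal L}$. Starting from $P^\wedge$, take the cokernels one at a time. By Lemma 4.1(3), each is free. For good $z$, the completed skein module is a direct summand of the last one. ∎

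*Proof of Corollary 1.3.* An element of $\bigcap_l\hbar^l\widehat{\mathcal G}(\mathcal T)$ vanishes in every completion. Conversely, suppose that $y\in\widehat{\mathcal G}(\mathcal T)$ vanishes in the completion at each $z_a$. The scheme $G_{\mathcal T}$ is a complete intersection in $\mathcal L$, so it has no embedded points. Hence the reduction of $y$ is zero, and $y=\hbar y_1$. By Proposition 5.1, $y_1$ also vanishes in each completion. Iterating gives $y\in\bigcap_l\hbar^l\widehat{\mathcal G}(\mathcal T)$. The equivalence now follows from the injectivity in Theorem 1.1.

Modulo $\hbar$, Theorem 1.1 shows that $G_{\mathcal T}\to X$ is flat at good points. So each component of $G_{\mathcal T}$ dominates a component of $X$. If two triangulations see the same components, choose a generic character on each of them. For both triangulations, all the points $z_a$ can be taken over these characters. ∎

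*Proof of Corollary 1.4.* Essential triangulations exist [KSS], and for each of them the geometric representation comes from a solution of Thurston's equations [ST]. By Lemma 3.2, $\rho_0=\rho_z$ for some $z\in G_{\mathcal T}(\mathbb C)$. This point is good.

By Thurston's deformation theorem and infinitesimal rigidity, $X$ is smooth at $\rho_0$ with local coordinates $t_1,\dots,t_c$; see [BP, Appendix B]. By Theorem 1.1, $G_{\mathcal T}$ has dimension $c$ at $z$. So $\mathcal S(M)^\wedge_{\rho_0}$ is free over $\Lambda$, by Proposition 5.1.

The operators $t_i$ commute and raise the filtration. Applying them to the empty link gives a map $\mathbb C[[\hbar,t_1,\dots,t_c]]\to\mathcal S(M)^\wedge_{\rho_0}$ that is bijective modulo $\hbar$, and hence bijective. For the factorization, map $\widehat{\mathcal G}(\mathcal T)$ to its completion at $z$, and project to the summand $I=\emptyset$ of Theorem 1.1. ∎

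*Proof of Corollary 1.5.* Let $\rho_1,\dots,\rho_r$ be the given points of the fiber $t_\mu=t_0$. By Theorem 1.1, each completed local ring of $X$ at $\rho_a$ has a finite free extension which is a completed local ring of $G_{\mathcal T}$. Since $\rho_a$ is isolated in its fiber, the latter ring is a one-dimensional complete intersection, in which $t_\mu-t_0$ is a parameter. So $t_\mu-t_0$ is not a zero divisor, and Proposition 5.1 applies.

Choose links $L_1,\dots,L_d$ that give a basis of the direct sum of the local rings of the fiber at the $\rho_a$. They are linearly independent over $\mathbb C[t_\mu]$ in the direct sum of the completed local rings of $X$, since any relation can be divided by a power of $t_\mu-t_0$. Dividing by powers of $\hbar$ in the same way shows that they are independent over $R[\mu]$ in $\bigoplus_a\mathcal S(M)^\wedge_{\rho_a}$. By Theorem 1.1, the kernel of $\widehat{\mathrm{tr}}$ maps to zero in this sum. ∎

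## 6. Example: the $4_1$ knot

In this section we prove Theorem 1.6. We take $R=\mathbb C[q^{\pm1/2}]$.

### 6.1. The triangulation

We use the triangulation $\mathcal T_2$ of [GY, §6.2], with tetrahedra $T_0$ and $T_1$. Its two edges $e_1,e_2$ are marked there with single and double arrows. The face C has vertices $0,1,3$ in both tetrahedra, and the gluing exchanges $0$ and $1$. In both tetrahedra the edges $20$ and $23$ belong to $e_1$, and the edge $21$ belongs to $e_2$.

Let $\mathcal T_3$ be the result of the 2–3 move on C, with new edge $e_0$. It is geometric, because two regular ideal tetrahedra with a common face form a strictly convex bipyramid.

The Lagrangian ideal is invariant under cyclic permutation of the three shapes. So we may assume that $\hat z_1,\hat z_2,\hat z_3$ are the shapes at $e_0$, and then
$$\hat\varepsilon_0=-q^{-2}\hat z_1\hat z_2\hat z_3 .$$
Write monomials as multiples of $\hat z^{\,a}(\hat z'')^{b}$ with $a,b\in\mathbb Z^3$, and call $b$ the *degree*. Let $\mathcal Z\subset\mathbb T$ be the centralizer of $\hat\varepsilon_0$. It is spanned by the monomials with $b_1+b_2+b_3=0$, and it contains the edge and peripheral monomials.

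By [GY2, §4.1 and Proposition 4.2], $\widehat{\mathrm{tr}}_{\mathcal T_3}=\phi_{3,2}\circ\widehat{\mathrm{tr}}_{\mathcal T_2}$. Here $\phi_{3,2}$ is induced by the map of quantum tori that sends the shape at an edge through an apex of the bipyramid to the product of the two new shapes at that edge. Such a product has the form $\hat z_i'\hat z_j''$ and lies in $\mathcal Z$. Hence $V$ is contained in the image of $\mathcal Z$.

**Lemma 6.1.** *For every slope $\mu$, with at most one exception, the degrees of $\hat\varepsilon_1$ and $\hat m_\mu$ are linearly independent.*

*Proof.* For a vertex $v$ of C, let $d_v$ be the number of copies of $e_1$ joining $v$ to the apex of $T_0$, minus the number joining it to the apex of $T_1$. With the labels of $T_0$, we have $(d_0,d_1,d_3)=(1,-1,0)$. In the new tetrahedron containing $v$ and $w$, the degree of $\hat\varepsilon_1$ is $\pm(d_v-d_w)$. So the degree $b$ of $\hat\varepsilon_1$ is nonzero.

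Let $b'\in\mathbb Q^3$ have sum zero. Since $b\ne0$, there is $a'\in\mathbb Q^3$ such that $(a',b')$ is orthogonal to the exponent of $\hat\varepsilon_1$. It is also orthogonal to the exponent of $\hat\varepsilon_0$. By Lemma 2.1 we have $\hat\varepsilon_0\hat\varepsilon_1\hat\varepsilon_2=1$, so it is orthogonal to all three edge vectors.

By Section 2.2, $b'$ is therefore a combination of $b$ and the degrees of peripheral monomials. So the degree defines a nonzero linear map from $H_1(\partial M;\mathbb Q)$ to the line $\{b':\sum b_j'=0\}/\mathbb Qb$. Its kernel contains at most one slope. ∎

### 6.2. Proof of Theorem 1.6

Fix a slope $\mu$ as in Lemma 6.1. We construct a linear functional on $\widehat{\mathcal G}(\mathcal T_3)$ that vanishes on $V$, using the usual summand of a Nahm sum. Define $f:\mathbb Z\to\mathbb C(q^{1/2})$ by
$$f(-2r)=\prod_{j=1}^r(1-q^{4j})^{-1}\quad\text{for }r\ge0,\qquad f(t)=0\quad\text{for all other }t.$$
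Then $f(t+2)=(1-q^{-2t})f(t)$ for every integer $t$. Put $s=(2,0,0)$, and define a functional on $\mathbb T$ by
$$\ell_0\big(\hat z^{\,a}(\hat z'')^b\big)=\prod_{j=1}^3(-q^{s_j})^{a_j}f(s_j+b_j).$$
It has the following properties.

1. It vanishes on the Lagrangian left ideal. Indeed, multiplying a monomial on the right by $\hat z_j^{-2}+(\hat z_j'')^2-1$ replaces the factor $f(t)$, where $t=s_j+b_j$, by $q^{-2t}f(t)+f(t+2)-f(t)=0$.
2. It satisfies $\ell_0(\hat\varepsilon_0x)=\ell_0(x)$, because $\prod_j(-q^{s_j})=-q^2$.
3. It vanishes on a monomial of degree $b$ unless $b\le(-2,0,0)$ in each coordinate.

Let $m$ be an indeterminate, and set
$$\ell(x)=\sum_{u,v\in\mathbb Z}m^{-v}\,\ell_0\big(\hat\varepsilon_1^{\,u}\,\hat m_\mu^{\,v}\,x\big)\in\mathbb C(q^{1/2})[m^{\pm1}].$$
For a monomial $x$, the monomials $\hat\varepsilon_1^{\,u}\hat m_\mu^{\,v}x$ have distinct degrees, by Lemma 6.1, and these degrees all have the same coordinate sum. Only finitely many of them satisfy the inequality in property 3. So the sum is finite.

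The functional $\ell$ vanishes on the Lagrangian left ideal. The monomials $\hat\varepsilon_0,\hat\varepsilon_1,\hat m_\mu$ commute, so
$$\ell(\hat\varepsilon_0x)=\ell(\hat\varepsilon_1x)=\ell(x),\qquad \ell(\hat m_\mu x)=m\,\ell(x).$$
Since $\hat\varepsilon_2=(\hat\varepsilon_0\hat\varepsilon_1)^{-1}$, it follows that $\ell$ descends to $\widehat{\mathcal G}(\mathcal T_3)$.

By property 3, $\ell$ vanishes on $\mathcal Z$, and hence on $V$. For $x=(\hat z_1'')^{-2}$, the only degree with sum $-2$ that satisfies the inequality is $(-2,0,0)$. So only the term $u=v=0$ survives, and $\ell(x)=f(0)^3=1$. Therefore
$$\ell\big(g(\hat m_\mu)\,(\hat z_1'')^{-2}\big)=g(m)\ne0$$
for every nonzero $g\in R[m^{\pm1}]$, and $g(\hat m_\mu)(\hat z_1'')^{-2}$ does not lie in $V$. ∎

**Remark 6.2.** At $q=1$ the function $(z_1'')^{-2}$ is a cross-ratio of four peripheral eigenlines. It is therefore a rational function of the traces and of $m_\mu$. The failure of surjectivity thus comes neither from the square roots in the shapes nor from the choice of an eigenline. The functional $\ell$ involves unbounded powers of $(q-1)^{-1}$, which is why Theorem 1.1 does not detect it.
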